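\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GammaL}{\Gamma\mathrm{L}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title[Regular orbits of subgroups]{Finite almost simple groups and regular orbits of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $c$ such that a primitive subgroup $H$ of $\Sym(m)$ has a regular orbit in every transitive action of $\Sym(m)$ of degree at least $|H|^c$. Pyber's base size conjecture is the case of the actions on tuples. We prove analogous results for completely reducible subgroups of classical groups and for maximal subgroups of groups of Lie type. It follows that, in an almost simple primitive group $G$, every subgroup meeting the socle in index at least $|G_\alpha|^c$ has a regular orbit, unless $G$ is alternating or symmetric and acts on partitions. Up to the value of $c$, this answers the regular orbit question of Siemons and Zalesski in these settings.
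\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a finite permutation group on a set $\Omega$. An orbit of a subgroup $H$ of $G$ is \textit{regular} if its length is $|H|$. Siemons and Zalesski~\cite{SZ} posed the problem of finding conditions that force such an orbit to exist. For cyclic subgroups of primitive groups the problem is solved. Building on~\cite{EZ,GPS,SZ,SZ1}, Guest and Spiga~\cite{GS} showed that there is always a regular orbit unless $G$ is a \textit{Cameron group}, that is, unless $\Alt(a)^r\unlhd G\leq \Sym(a)\wr\Sym(r)$ acts on $r$-tuples of $k$-subsets of $\{1,\ldots,a\}$, with $a\geq 5$ and $k\leq a/2$.

For non-cyclic subgroups, previous work has concentrated on particular actions or on particular pairs of subgroups. Let $H$ be a primitive subgroup of $\Sym(m)$ not containing $\Alt(m)$. Cameron, Neumann and Saxl~\cite{CNS} proved that, with finitely many exceptions, $H$ has a regular orbit on subsets (see also~\cite{BC}). Pyber's base size conjecture, whose proof was completed by Duyan, Halasi and Mar\'oti~\cite{DHM}, says that $H$ has a regular orbit on $k$-tuples once their number exceeds a fixed power of $|H|$. More recently, Anagnostopoulou-Merkouri and Burness~\cite{AB} began a general study of tuples of subgroups having conjugates with trivial intersection. Burness and Wang~\cite{BW}, extending~\cite{BGS}, settled the case of maximal subgroups of classical groups that all lie in Aschbacher's class $\mathcal S$.

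A regular orbit can exist only if $|\Omega|\geq|H|$. Our main result says that, for the subgroups below and for \emph{all} transitive actions, this is the only obstruction up to an absolute exponent.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a finite almost simple group with socle $G_0$, acting transitively on $\Omega$. Let $n$ be the length of a $G_0$-orbit and let $H\leq G$. Then $H$ has a regular orbit on $\Omega$ in each of the following cases:
\begin{description}
\item[(a)] $G_0=\Alt(m)$, $G\leq \Sym(m)$, $H$ is primitive on $\{1,\ldots,m\}$ and $n\geq |H|^c$;
\item[(b)] $G_0$ is classical with natural module $V$, $H$ is irreducible on $V$ and $n\geq (|V||H|)^c$;
\item[(c)] $G_0$ is of Lie type, $H$ is maximal in $G$ and $n\geq |H|^c$.
\end{description}
\end{theorem}

Note that $n=|\Omega|$ when $G$ is primitive or simple. Part~(a) extends Pyber's conjecture from tuples to every kind of structure on $m$ points: if a structure has at least $2|H|^c$ labelled copies, then one of them is preserved by no non-identity element of $H$. The theorem of~\cite{DHM} is an ingredient of our proof, and we do not reprove it. Primitivity cannot be weakened to transitivity, because $C_2\wr C_{m/2}$ has no regular orbit on tuples of length less than $m/2$.

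Part~(b) is a special case of a more general statement. For $G_0$ classical, let $\Gamma$ be the full preimage in $\GammaL(V)$ of $H\cap\PGammaL(V)$. We call $H$ \textit{irreducible}, or \textit{completely reducible}, if $\Gamma$ is. In the latter case we set
\[
\beta(H)=1+\max_U\frac{\log|\Gamma^U|}{\log|U|},
\]
where $U$ runs through the irreducible summands of $V$ and $\Gamma^U$ is the group induced on $U$. If $H$ is irreducible, then $|V|^{\beta(H)}=|V||\Gamma|\leq(|V||H|)^2$. Thus Theorem~\ref{main}(b) is a consequence of the following.

\begin{theorem}\label{cr}
There is an absolute constant $c$ such that, if $G$, $\Omega$ and $n$ are as in Theorem~$\ref{main}$ and $G_0$ is classical, then every completely reducible subgroup $H$ of $G$ with $n\geq|V|^{c\beta(H)}$ has a regular orbit on $\Omega$.
\end{theorem}

Complete reducibility is needed: the group of all transvections with a given centre has order less than $|V|$, and has no regular orbit on the subspaces of any codimension at least $2$. We have $\beta(H)\leq 13/4$ if $H$ is soluble~\cite{Pal,Wolf}, and $\beta(H)\leq3$ if $|H|$ is coprime to $|V|$~\cite{HP}. This gives the next result.

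\begin{corollary}
There is an absolute constant $c$ such that, in every primitive action of degree at least $|V|^c$ of an almost simple classical group in characteristic $p$, all $p'$-subgroups and all completely reducible soluble subgroups have regular orbits.
\end{corollary}

Exchanging the roles of $H$ and the point stabilizer, we obtain a criterion that makes no assumption on the structure of $H$. The counting obstruction now reads $|G:H|\geq|G_\alpha|$.

\begin{theorem}\label{prim}
There is an absolute constant $c$ with the following property. Let $G$ be a finite almost simple primitive group on $\Omega$ with socle $G_0$ and point stabilizer $G_\alpha$, and let $H$ be any subgroup of $G$ with $|G_0:G_0\cap H|\geq|G_\alpha|^c$. Then either $H$ has a regular orbit, or $G_0=\Alt(m)$ and $\Omega$ consists of the partitions of $\{1,\ldots,m\}$ into parts of a given size.
\end{theorem}

The exception is genuine for every $c$. Let $m=u2^u$ and let $\Sym(m)$ act on the partitions into parts of size $u$, so that $|G_\alpha|\leq(2u)^m$. For large $u$, the subgroup $\Sym(m/2)$ has index at least $(m/2)^{m/2}>|G_\alpha|^c$, yet every partition is fixed by one of its transpositions.

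Our results depend on the classification of finite simple groups, and we have not computed $c$. They say nothing about actions of small degree, and so they complement~\cite{GS} without containing it. Likewise, Theorem~\ref{prim} is empty when $|G_\alpha|^c>|G_0|$. We do not know whether the factor $|V|$ can be removed from Theorem~\ref{main}(b).

\section{Preliminary results}

\begin{notation}\label{notation}
We let $G$, $G_0$, $\Omega$, $n$ and $H$ be as in Theorem~\ref{main}. We fix $\omega\in\Omega$ and put $K=G_\omega$. For $x\in G$, we write $\fpr(x)$ for the proportion of the points of $\omega^{G_0}$ that are fixed by $x$.

The letters $C$ and $\varepsilon$ denote positive absolute constants whose values may change from one occurrence to the next. The constant $c$ is always chosen last. Logarithms are to base $2$.
\end{notation}

We look for $g\in G_0$ with $H\cap K^g=1$. Since $n\leq|G_0|$, by increasing $c$ we may discard any finite set of groups $G_0$. As in~\cite{GS,LS99}, the element $g$ certainly exists if
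\begin{equation}\label{union}
\sum_{x\in H,\ |x|\text{ prime}}\fpr(x)<1.
\end{equation}
This does not suffice for us, because under our hypotheses almost all points may lie in non-regular orbits. In such cases we build a non-uniform random point out of a base of $H$, that is, a set of points of its natural action with trivial pointwise stabilizer.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{DHM}}]\label{dhm}
Let $X$ be a transitive group of degree $m>1$.
\begin{description}
\item[(i)] If $X$ is primitive, then it has a base of size at most $C\log|X|/\log m$.
\item[(ii)] Some colouring of the points with at most $48|X|^{1/m}$ colours is preserved only by the identity of $X$.
\end{description}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{LS01}}]\label{diam}
Let $S$ be a normal subset of a non-abelian finite simple group $T$ with $|S|>1$. Then $S^k=T$ for some $k\leq C\log|T|/\log|S|$.
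\end{theorem}

For $x\in G$, put $\theta(x)=\log|x^{G_0}|/\log|G_0|$.

\begin{theorem}[{Larsen and Tiep~\cite{LT}}]\label{lt}
If $G_0$ is of Lie type, then $|\chi(x)|\leq\chi(1)^{1-\varepsilon\theta(x)}$ for every $x\in G_0$ and every irreducible complex character $\chi$ of $G_0$.
\end{theorem}

\begin{lemma}\label{fpr}
If $G_0$ is of Lie type, then $\fpr(x)\leq Cn^{-\varepsilon\theta(x)}$ for every $x\in G$.
\end{lemma}

\begin{proof}
Suppose first that $x\in G_0$. The sum $\sum_\chi\chi(1)^{-2}$ is absolutely bounded~\cite[Theorem~1.1]{LS05}, so at most $Cn^{1/4}$ irreducible characters have degree at most $n^{1/8}$. Each $\chi$ occurs at most $\chi(1)$ times in the permutation character on $\omega^{G_0}$. Hence these characters contribute at most $Cn^{1/2}$ to its value at $x$. By Theorem~\ref{lt}, the others contribute at most $n^{1-\varepsilon\theta(x)/8}$.

Now let $x\in G$. The number of conjugacy classes of $G_0$ is at most a fixed power of the least index of a proper subgroup (see~\cite{LP} and~\cite[Chapter~5]{KL}). So there is an absolute constant $C_0$ such that, for all $R\geq1$, at most $R^{C_0}$ elements of $G_0$ lie in classes of size at most $R$. Let $t$ be a uniformly random element of $G_0$. The expected proportion of points of $\omega^{G_0}$ fixed by both $x$ and $x^t$ is $\fpr(x)^2$, and these points are fixed by $y=x^{-1}x^t\in G_0$. As $y$ is uniform on a set of size $|x^{G_0}|$, the probability that $\theta(y)\leq\theta(x)/(2C_0)$ is at most $|x^{G_0}|^{-1/2}\leq n^{-\theta(x)/2}$. The lemma follows by applying the first paragraph to $y$.
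\end{proof}

\begin{lemma}\label{matching}
Let $y_1,\ldots,y_l$ be independent random elements of a finite set $\Delta$, with $\sum_i\Prob(y_i=\alpha)\leq\eta\leq1$ for each $\alpha\in\Delta$. Let $x\in\Sym(\Delta)$ and let $I$ be a set of $u$ indices. The probability that $y_1,\ldots,y_l$ are distinct and $y_i^x\in\{y_{i'}\mid i'\neq i\}$ for every $i\in I$ is at most $(2\eta^{1/3})^u$.
\end{lemma}

\begin{proof}
On this event the $u$ arcs $i\to i'$ with $i\in I$ and $y_i^x=y_{i'}$ form disjoint paths and cycles, so at least $u/3$ of them are pairwise disjoint. There are at most $2^u$ choices for the set $I'$ of their tails. Given the $y_i$ with $i\in I'$, the probability that the points $y_i^x$ occur at distinct indices outside $I'$ is at most $\eta^{|I'|}$.
\end{proof}

\section{Alternating groups: actions on subsets}\label{subsets}

In this section $H$ is a primitive subgroup of $\Sym(m)$ not containing $\Alt(m)$, the degree $m$ is large, and $\beta=\log|H|/\log m\geq1$. We write $\sigma(x)$ for the number of points moved by $x$. Note that there are at least $\sigma(x)/3$ pairwise disjoint $2$-sets of the form $\{\alpha,\alpha^x\}$.

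If $H$ is a Cameron group with parameters $a,k,r$, then $kr\geq2$. We regard $H$ as a permutation group on a set $\Lambda$ made of $r$ rows of size $a$. The $m$ points are then the subsets of $\Lambda$ having $k$ elements in each row.

\begin{lemma}\label{facts}
We have $\beta\leq2\sqrt m$ and $\sigma(x)\geq\sqrt m/4$ for every $x\in H\setminus\{1\}$. Moreover, uniformly in $H$,
\begin{equation}\label{expsum}
\sum_{x\in H\setminus\{1\}}\exp(-m^{-1/3}\sigma(x))\to0\quad\text{as }m\to\infty.
\end{equation}
For fixed $R\geq2$ and large $m$, one of the following holds:
\begin{description}
\item[(I)] $\log|H|\leq2\log^2m$, and $\sigma(x)\geq m/(2R)$ for every $x\in H\setminus\{1\}$;
\item[(II)] $H$ is a Cameron group with $a/k\geq R$.
\end{description}
\end{lemma}

\begin{proof}
If $H$ is not a Cameron group, then $\sigma(x)\geq m/3$ for $x\neq1$ by~\cite{LSaxl}, and $|H|\leq m^{1+\log m}$ by~\cite{Mar}. All the assertions follow.

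Let $H$ be a Cameron group. From $kr\geq2$ we get $ar\leq2\sqrt m$, which bounds $\beta$. If $x$ moves $v\in\Lambda$, then a random point contains $v$ but not $v^x$ with probability at least $k/(2a)$. So $\sigma(x)\geq km/(2a)$ for $x\neq1$. As a point has $kr$ elements, we also see that $\sigma(x)\geq sm/(2ar)\geq s\sqrt m/4$ when $x$ moves $s$ elements of $\Lambda$. There are at most $(ar)^{2s}\leq(4m)^s$ such $x$, and~\eqref{expsum} follows. Finally, if $a/k<R$, then $ar\leq R\log m$ because $m\geq2^{kr}$, and so (I) holds.
\end{proof}

\begin{proposition}\label{sets}
There is an absolute constant $A$ such that $H$ has a regular orbit on the $j$-subsets whenever $A\beta\leq j\leq m/2$.
\end{proposition}

\begin{proof}
Let $R$ be the absolute constant determined in Case~(II) below, and put $\mu=1/(2R)$.

Select each point independently with probability $j/m$. The resulting set has size $j$ with probability at least $1/(m+1)$, and is $x$-invariant with probability at most $\exp(-j\sigma(x)/(3m))$. By Lemma~\ref{facts}, summing over $x\neq1$ proves the proposition when $j>m^{3/4}$, and also when (I) holds and $j>\log^3m$. For the remaining values of $j$, we use Theorem~\ref{dhm} to fix a base $B$ of size $b\leq C\beta$.

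\smallskip
\noindent\textsc{Case (I), with $j\leq\log^3m$. }
Let $l=j-b$ and let $y_1,\ldots,y_l$ be independent uniform points. With probability $1-o(1)$, the set $Y=B\cup\{y_1,\ldots,y_l\}$ has size $j$. Let $S$ be its setwise stabilizer in $H$, and let $u=\lceil8\beta\rceil$. We apply Lemma~\ref{matching} with $\eta=l/m$. Since $|H|\,l^u(2\eta^{1/3})^u=o(1)$, with probability $1-o(1)$ no element of $H$ maps $u$ of the $y_i$ to other points $y_{i'}$. In that event every element of $S$ moves fewer than $u+b$ of the $y_i$. A point not fixed by $S$ is moved by at least half of the elements of $S$. Therefore $S$ fixes all but at most $w=2(u+b)$ of the $y_i$.

For a set $M$ of $w$ indices, let $S_M$ be the setwise stabilizer in $H$ of $B\cup\{y_i\mid i\in M\}$. It now suffices to show that, with probability at least $1/2$, for every $M$ only the identity of $S_M$ fixes all the $y_i$ with $i\notin M$.

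Fix $M$ and the $y_i$ with $i\in M$. As $B$ is a base, $S_M$ embeds in $\Sym(b+w)$, so its chains of subgroups have length less than $2(b+w)$ by~\cite{Babai}. Reveal the other $y_i$ one at a time. While the pointwise stabilizer in $S_M$ of the revealed points is non-trivial, the next point makes it smaller with probability at least $\mu$. Now $b+w\leq C\beta$. So, for $A$ large, Chernoff's inequality shows that the final stabilizer is non-trivial with probability at most $e^{-\mu l/16}$. Again for $A$ large, there are at most $(el/w)^w\leq e^{\mu l/32}$ sets $M$, and $e^{-\mu l/32}<1/2$.

\smallskip
\noindent\textsc{Case (II), with $j\leq m^{3/4}$. }
Split each point of $B$, viewed as a subset of $\Lambda$, into two parts of sizes $\lfloor kr/2\rfloor$ and $\lceil kr/2\rceil$. Let $\mathcal F$ be the set of these parts. Then $|\mathcal F|\leq2b$, and an element of $H$ is determined by the images of the members of $\mathcal F$.

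Put $L=101$. For each $F\in\mathcal F$, choose pairwise disjoint subsets $\Lambda_{F,1},\ldots,\Lambda_{F,L}$ of $\Lambda\setminus F$, each having at least $a/(2L)$ elements in every row. Let $Z_{F,i}$ be the set of points $y$ with $F\subseteq y\subseteq F\cup\Lambda_{F,i}$. Since $kr-|F|\geq kr/3$, we have $|Z_{F,i}|\geq(a/(2Lk))^{kr/3}$. Each point lies in at most $2^{kr}$ of these sets. If $R$ is large enough, then
\[
2^{-kr}\left(\frac{a}{2Lk}\right)^{kr/3}\geq\left(\frac{ea}{k}\right)^{kr/4}\geq m^{1/4}.
\]
So, by Hall's theorem, the sets $Z_{F,i}$ have pairwise disjoint subsets of size $D=\lceil m^{1/5}\rceil$. As $L|\mathcal F|\leq j$ and $jD\leq m$, we may extend these to a family of $j$ pairwise disjoint $D$-sets of points. Pick a point uniformly and independently from each. Call the resulting $j$-set $Y$, and write $y_{F,i}$ for the point picked for $Z_{F,i}$.

Suppose that $x\in H$ satisfies $F^x\neq F$ for exactly $u\geq1$ members $F$ of $\mathcal F$. The $H$-orbit of $F$ has size at most $2^{kr}m\leq m^2$, so there are at most $m^{3u}$ such elements $x$. Any two of $y_{F,1},\ldots,y_{F,L}$ intersect in $F$. Hence, if $F^x\neq F$, then $x$ moves at least $L-1$ of them. By Lemma~\ref{matching} with $\eta=m^{-1/5}$,
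\[
\Prob(Y^x=Y)\leq L^u(2m^{-1/15})^{(L-1)u}\leq m^{-4u}.
\]
Summing over $x$ and $u$ gives a total less than $1$.
\end{proof}

\section{Alternating groups: the remaining actions}

\begin{lemma}\label{transitive}
Let $X$ be a transitive subgroup of $\Sym(m)$ not containing $\Alt(m)$, with $m$ large. Let $f(x)$ be the proportion of the $\Sym(m)$-conjugates of $x$ that lie in $X$. If $x$ has prime order, then $f(x)\leq Ce^{-\varepsilon\sigma(x)}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(x)$. The class of $x$ has size at least $(m/e)^\sigma\sigma^{-\sigma/2}\geq(\sqrt m/e)^\sigma$. If $X$ is primitive, then by~\eqref{expsum} at most $e^\sigma$ of its elements move exactly $\sigma$ points, and we are done. So we may assume that $X=\Sym(u)\wr\Sym(v)$ with $u,v\geq2$.

First let $y$ be a product of $t\leq m/10$ disjoint transpositions. Its class has size at least $(0.32m^2)^t/t!$. At most $(v^2u^u)^i(mu/2)^{t-iu}/(t-iu)!$ of its conjugates lie in $X$ and interchange exactly $i$ pairs of blocks. Hence
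\[
f(y)\leq\sum_{0\leq i\leq t/u}\left(\frac{u}{0.64m}\right)^{t-iu}\left(\frac{v^2}{(3.2v)^u}\right)^i\leq(t+1)\,0.8^t.
\]
Now let $h=\lfloor\sigma/20\rfloor$. Choose points $\alpha_i,\delta_i$, for $1\leq i\leq h$, such that the $4h$ points $\alpha_i,\alpha_i^x,\delta_i,\delta_i^x$ are distinct. Let $z,z'$ be independent uniform elements of the group generated by the transpositions $(\alpha_i\,\delta_i)$. By the Cauchy--Schwarz inequality, a random conjugate of $X$ contains both $x^z$ and $x^{z'}$ with probability at least $f(x)^2$. It then contains
\[
(x^z)^{-1}x^{z'}=\prod_{i\in J}(\alpha_i\,\delta_i)(\alpha_i^x\,\delta_i^x),
\]
where $J$ is a uniformly random subset of $\{1,\ldots,h\}$. Thus $f(x)^2\leq(2h+1)\,0.82^h$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$(a)]
We may assume that $m$ is large. The hypothesis $n\geq|H|^c=m^{c\beta}$ implies that $H$ does not contain $\Alt(m)$. Put $j_0=\lceil A\beta\rceil\leq C\sqrt m$. If $K$ stabilizes a set of size between $j_0$ and $m-j_0$, then the result follows from Proposition~\ref{sets}.

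Otherwise $K$ has an orbit $\Sigma$ of size greater than $m-j_0$. The group induced on $\Sigma$ does not contain $\Alt(\Sigma)$, as this would give $n\leq2m^{j_0}<m^{c\beta}$. Let $x\in H$ have prime order, put $\sigma=\sigma(x)$, and let $g\in\Sym(m)$ be uniformly random. The probability that at least half of the support of $x^g$ lies outside $\Sigma$ is at most $2^\sigma(j_0/m)^{\sigma/2}\leq e^{-\sigma}$. Given that $x^g$ preserves $\Sigma$ and has a specified cycle type on it, its restriction to $\Sigma$ is uniform in a conjugacy class. So Lemma~\ref{transitive} yields $\Prob(x^g\in K)\leq Ce^{-\varepsilon\sigma}$. By~\eqref{expsum}, $H^g\cap K=1$ with probability $1-o(1)$, and in particular for some even $g$.
\end{proof}

\section{Elements of small rank in linear groups}

Let $V$ have dimension $d$ over $\mathbb F_q$. For $y\in\GL(V)$, let $\rk(y)$ be the rank of $y-1$. This function is subadditive and is invariant under inversion and conjugation. In particular, $\rk([y,z])\leq2\rk(y)$. A linear group is \textit{homogeneous} if its module is a direct sum of isomorphic irreducible modules.

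\begin{lemma}\label{homog}
Let $X\leq\GL(V)$, and suppose that every characteristic subgroup of $X$ is homogeneous. If $M$ is subnormal in $X$ and $s\geq0$, then at most $|M|^{Cs/d}$ elements $y\in M$ satisfy $\rk(y)\leq s$.
\end{lemma}

\begin{proof}
We may assume that $s<d/8$. Let $Y$ be the set of elements to be counted, and let $J=\langle Y\rangle$. Then $J$ is subnormal in $X$.

By Thompson's critical subgroup theorem, the Fitting subgroup $F(X)$ has a characteristic subgroup $P$ of class at most $2$ whose centralizer in $F(X)$ is $Z(P)$. As $Z(P)$ is abelian and homogeneous, its non-identity elements $z$ have $\rk(z)=d$. From any non-identity element of $F(X)$ we reach such an element by taking at most two commutators with elements of $P$. Hence
\begin{equation}\label{fit}
\rk(z)\geq d/4\quad\text{for every }z\in F(X)\setminus\{1\}.
\end{equation}
It follows that $J$ centralizes $F(X)$, and so $F(J)=Z(J)$.

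Let $L$ be a component of $J$ and put $\bar L=L/Z(L)$. Then $L$ is a component of $X$. Since the layer of $X$ is homogeneous, $L$ fixes no non-zero vector. The simple group $\bar L$ is $2$-generated, and any lifts $a,b$ of two generators generate $L$. Therefore $\rk(a)+\rk(b)\geq d$. We draw two conclusions.

First, every $y\in Y$ normalizes $L$. Otherwise $[a,b]=[[y,a],b]$ for all $a,b\in L$, so $\rk([a,b])\leq4s$. Every element of $\bar L$ is a commutator~\cite{LOST}, so this would give $d\leq8s$.

Second, let $S_L$ be the image in $\bar L$ of $\{z\in L\mid\rk(z)\leq2s\}$. If $S_L^k=\bar L$, then $d\leq4ks$. Hence $|S_L|\leq|\bar L|^{Cs/d}$ by Theorem~\ref{diam}.

The automorphism of $L$ induced by $y\in Y$ is determined by the images in $S_L$ of the commutators of $y$ with two generators of $L$. If $y,y'\in Y$ induce the same automorphism on every component of $J$, then $y^{-1}y'$ centralizes the generalized Fitting subgroup of $J$. So $y^{-1}y'\in F(J)\leq F(X)$, and $y=y'$ by~\eqref{fit}. Thus $|Y|\leq\prod_L|S_L|^2\leq|M|^{Cs/d}$.
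\end{proof}

\begin{notation}\label{blocks}
Let $\Gamma\leq\GammaL(V)$ be completely reducible and contain the scalars. Write $V$ as a direct sum of irreducible summands $U$, and put $\gamma=\max_U|\Gamma^U|^{1/\dim U}$. In each $U$, choose a system of imprimitivity with as many subspaces as possible (perhaps only one). We call these subspaces \textit{blocks}. The group $\Gamma$ is transitive on the blocks in $U$, and the stabilizer of a block acts primitively on it.
\end{notation}

\begin{proposition}\label{count}
Suppose that there are $t$ blocks in total. For every integer $s\geq1$, the number $N(s)$ of elements $y\in\Gamma\cap\GL(V)$ with $\rk(y)\leq s$ is at most $\bigl(2\gamma(1+t/s)\bigr)^{Cs}$.
\end{proposition}

\begin{proof}
The blocks moved by $y$ have total dimension at most $2s$. So there are at most $\binom{t+2s}{2s}$ choices for the set of these blocks. Suppose that the blocks in $U$ have dimension $d_U$. By Theorem~\ref{dhm}(ii), at most $(48\gamma^{d_U})^u$ of the permutations that $\Gamma$ induces on them are supported on a given set of $u$ blocks. Hence there are at most $\binom{t+2s}{2s}(48\gamma)^{2s}$ possibilities for the permutation of the blocks induced by $y$.

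Let $\Gamma_1$ be the group of linear elements of $\Gamma$ fixing every block. Two of our elements inducing the same permutation differ by some $z\in\Gamma_1$ with $\rk(z)\leq2s$. There are at most $\binom{t+2s}{2s}$ possibilities for the list of the values of $\rk$ on the restrictions of $z$ to the blocks.

Fix such a list and a summand $U$. Let $U_1,\ldots,U_h$ be the blocks in $U$, let $s_1,\ldots,s_h$ be the corresponding entries, and put $s_U=\sum_is_i$. Let $M_i$ be the group induced on $U_i$ by the elements of $\Gamma_1$ acting trivially on $U_1,\ldots,U_{i-1}$. Then $\prod_i|M_i|=|\Gamma_1^U|$. Also, $M_i$ is subnormal in the group of linear maps induced on $U_i$ by its stabilizer, and this group satisfies the hypothesis of Lemma~\ref{homog} by Clifford's theorem. Given the action of $z$ on $U_1,\ldots,U_{i-1}$, any two possible actions on $U_i$ differ by an element $z'\in M_i$ with $\rk(z')\leq2s_i$. So the number of elements of $\Gamma_1^U$ with list $(s_1,\ldots,s_h)$ is at most
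\[
\prod_{i=1}^h|M_i|^{Cs_i/d_U}.
\]
This number is unchanged when the list is permuted by an element of $\Gamma$. We take the geometric mean of the resulting bounds over $\Gamma$. By transitivity each $s_i$ is replaced by $s_U/h$, and we obtain the bound $|\Gamma_1^U|^{Cs_U/\dim U}\leq\gamma^{Cs_U}$. Multiplying over the summands $U$, and using $\binom{t+2s}{2s}\leq(e(1+t/s))^{2s}$, completes the proof.
\end{proof}

\section{Classical groups: completely reducible subgroups}

Here $G_0$ is classical and $V=\mathbb F_q^d$ is its natural module; thus $q$ is a square in the unitary case. Since $n\leq|G_0|<|V|^d$, in proving Theorem~\ref{cr} we may assume that $d$ is large. We apply Notation~\ref{blocks} to the group $\Gamma$ of Section~\ref{intro}. Writing $\beta=\beta(H)$, we have $q^\beta=q\gamma$ and $|H|\leq2\gamma^d$.

For $x\in G\cap\PGL(V)$, let $\nu(x)$ be the least value of $\rk$ on a preimage of $x$ in $\GL(V)$. For all other $x\in G$, let $\nu(x)=d$. An eigenspace of dimension greater than $d/2$ has its eigenvalue in $\mathbb F_q$. So, over the algebraic closure, every eigenspace of a preimage of $x$ has codimension at least $\nu(x)/2$. The standard lower bounds on class sizes (\cite[Lemma~3.4]{LS99} and~\cite[Section~3]{Bur}) give $\theta(x)\geq\varepsilon\nu(x)/d$ when $x$ has prime order. By Lemma~\ref{fpr},
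\begin{equation}\label{fprnu}
\fpr(x)\leq Cn^{-\varepsilon\nu(x)/d}\quad\text{for every }x\in G\text{ of prime order}.
\end{equation}

\begin{proposition}\label{large}
There is an absolute constant $c_1$ such that, if $H$ is completely reducible and $n\geq(d\gamma)^{c_1d}$, then $H$ has a regular orbit.
\end{proposition}

\begin{proof}
By Proposition~\ref{count} and~\eqref{fprnu}, the sum in~\eqref{union} is at most $\sum_{s=1}^d(d\gamma)^{Cs}n^{-\varepsilon s/d}$.
\end{proof}

For smaller $n$ we need two more lemmas.

\begin{lemma}\label{subspace}
Suppose that $d$ is large, $1\leq j_0\leq\sqrt d$ and $n\leq q^{d^{3/2}}$. Then either $n\leq q^{Cj_0d}$, or $K\cap\PGL(V)$ stabilizes a subspace of dimension between $j_0$ and $d-j_0$.
\end{lemma}

\begin{proof}
Assume that there is no such subspace. Then there is a unique smallest invariant subspace $U$ of dimension greater than $d/2$. It has a unique maximal invariant subspace $U_1$, and $M=U/U_1$ has dimension greater than $d-2j_0$. If $V$ carries a form, then $U\leq U_1^\perp$, and so $U_1=U\cap U^\perp$.

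We pass to preimages in $\GL(V)$. By Witt's lemma, the stabilizer of $U$ and $U_1$ in $G_0$ induces on $M$ a group containing a quasisimple classical group $I$ with natural module $M$, and $|I|\geq|G_0|q^{-Cj_0d}$. The group induced by $K\cap\PGL(V)$ is irreducible, normalizes $I$, and meets $I$ in index at most $n$.

By~\cite{Asch} and~\cite{Lie}, an irreducible group normalizing $I$ meets it in index at least $q^{\varepsilon d^2}$, unless it contains $I$, or $I$ is symplectic, $q$ is even and it contains $\Omega^\pm(M)$. So in our case the index is at most $2q^d$. Since $|G\cap\PGL(V):G_0|\leq Cq$, we obtain $|K\cap G_0|\geq|G_0|q^{-Cj_0d}$.
\end{proof}

The \textit{Gram data} of a tuple $(w_1,\ldots,w_j)\in V^j$ is the form on $\mathbb F_q^j$ obtained by pulling back the form on $V$ (zero, alternating, Hermitian or quadratic). The forms of this kind on $\mathbb F_q^j$ make up an additive group, whose order we denote by $\kappa$. Note that $\kappa\leq q^{j^2}$.

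\begin{lemma}\label{gram}
Suppose that $d$ is large and $j^2\leq d/5$. Let $w_1,\ldots,w_j$ be independent, each uniform on an affine subspace of $V$ of codimension at most $d/10$. Then each of the $\kappa$ possible Gram data occurs with probability between $1/(2\kappa)$ and $2/\kappa$.
\end{lemma}

\begin{proof}
We may assume that the form on $V$ is non-zero. The associated sesquilinear form has rank at least $4d/5$ on any pair of the direction spaces. Consider the mean of a non-trivial additive character of the Gram data. If the character involves an entry $(w_a,w_b)$ with $a\neq b$, then fix the other vectors and apply the Cauchy--Schwarz inequality. If it does not, then the mean is a product of normalized quadratic Gauss sums, one of which has rank at least $4d/5$. In both cases the mean has absolute value at most $q^{-2d/5}<1/(2\kappa)$. Fourier inversion gives the result.
\end{proof}

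\begin{proof}[Proof of Theorem~$\ref{cr}$]
We have $n\geq(q\gamma)^{cd}$. By Proposition~\ref{large} we may assume that $n<(d\gamma)^{c_1d}$. Taking $c\geq2c_1$, we get $q\gamma\leq d$, so $\beta\leq\log d$ and $n<d^{2c_1d}$.

Let $A$ be a large absolute constant. By Lemma~\ref{subspace} with $j_0=\lceil A\beta\rceil$, and for $c$ large in terms of $A$, the group $K\cap\PGL(V)$ stabilizes a subspace $W$ of dimension $j$ with $j_0\leq j\leq d-j_0$. Replacing $W$ by $W^\perp$, or in the linear case passing to the dual module, we may assume that $j\leq d/2$. The $G_0$-orbit of $W$ then has length at least $q^{jd/5}$, and at most $n$. Hence
\[
A\beta\leq j\leq10c_1\log d.
\]
Fix a basis of $W$.

\smallskip
\noindent\textsc{A random tuple. }
As $\Gamma$ contains the scalars, each affine group $U\rtimes\Gamma^U$ is primitive. By Theorem~\ref{dhm}, there are vectors $v_1,\ldots,v_b\in V$, with $b\leq C\beta$, whose components in each summand $U$ form a base for $\Gamma^U$.

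Let $V'$ be the sum of the blocks of dimension greater than $d/1000$, and let $V''$ be the sum of the other blocks. Both subspaces are $\Gamma$-invariant. Divide the blocks in $V''$ into at most $1001$ classes, each of total dimension at most $d/500$. To each triple $(i,P,Q)$, where $1\leq i\leq b$ and $P,Q$ are classes (possibly equal), assign its own index $a\in\{1,\ldots,j\}$. This uses $b'\leq C\beta\leq j/2$ indices. For such an index, let $w_a$ be uniform among the vectors whose components in the blocks of $P\cup Q$ agree with those of $v_i$. For every other index, let $w_a$ be uniform in $V$. All these choices are independent. The construction ensures that
\begin{equation}\label{key}
\text{if }y\in\Gamma\text{ fixes }w_1,\ldots,w_j,\text{ then }y\text{ acts trivially on }V''.
\end{equation}
Indeed, suppose that $y$ maps a block $V_1$ in the class $P$ to a block $V_2$ in the class $Q$. The vector assigned to $(i,P,Q)$ shows that $y$ maps the $V_1$-component of $v_i$ to its $V_2$-component. So $y$ fixes the $V''$-component of every $v_i$.

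Let $\mathcal G$ be the event that $(w_1,\ldots,w_j)$ has the same Gram data as the basis of $W$. By Lemma~\ref{gram}, conditioning on $\mathcal G$ multiplies probabilities by at most $2q^{j^2}$. If $\mathcal G$ holds and the $w_a$ are linearly independent, then by Witt's lemma the quasisimple classical group on $V$ contains elements mapping the basis of $W$ to $(w_1,\ldots,w_j)$. Choose one uniformly at random and let $g$ be its image in $G_0$. We bound the probability, given $\mathcal G$, that $g$ is undefined or that $H\cap K^g$ contains an element $x$ of prime order.

By Proposition~\ref{count}, there is an absolute constant $0<\delta\leq1/20$ such that $s_0=\lfloor\delta d/\beta\rfloor$ satisfies
\begin{equation}\label{threshold}
q^{s_0}N(s_0)\leq q^{d/2}\qquad\text{and}\qquad N(s)\leq q^{C\beta s}\ \text{ for all }s\geq s_0.
\end{equation}
Note that $s_0/j\to\infty$ as $d\to\infty$.

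\smallskip
\noindent\textsc{Case $x\notin\PGL(V)$. }
Given $\mathcal G$, each tuple has probability at most $2q^{j^2+b'd-jd}$. So $g$ takes each value with probability at most $2q^{j^2+b'd}/|G_0|$. By~\eqref{fprnu}, this case contributes at most $Cq^{j^2+b'd}|H|n^{-\varepsilon}\leq q^{(C-\varepsilon c)\beta d}$. This is less than $1/4$ for $c$ large.

\smallskip
In the other two cases, $x$ has a preimage $y\in\Gamma\cap\GL(V)$ with $\rk(y)=\nu(x)=s\geq1$, and $y$ stabilizes $W^g=\langle w_1,\ldots,w_j\rangle$.

\smallskip
\noindent\textsc{Case $s>s_0$. }
Fix $y$, one of the at most $q^{j^2}$ possible matrices of $y$ on $W^g$, and the $b'$ constrained vectors. The other $j-b'$ vectors must satisfy a system of linear equations. The solutions of the associated homogeneous system are the linear maps $\mathbb F_q^{j-b'}\to V$ intertwining a fixed matrix with $y$. Triangularizing this matrix over the algebraic closure shows that they form a space of dimension at most $(j-b')(d-s/2)$. So the system is satisfied with probability at most $q^{-js/4}$. By~\eqref{threshold}, this case contributes at most
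\[
2q^{2j^2}\sum_{s>s_0}q^{C\beta s-js/4},
\]
which is less than $1/4$ for $A$ and $d$ large.

\smallskip
\noindent\textsc{Case $s\leq s_0$. }
Let $Z$ be the union of the subspaces $[V,z]$ over all $z\in\Gamma\cap\GL(V)$ with $\rk(z)\leq s_0$. By~\eqref{threshold}, $|Z|\leq q^{d/2}$. A non-trivial linear combination of the $w_a$ takes any given value with probability at most $q^{-9d/10}$. So, given $\mathcal G$, the probability that some such combination lies in $Z$ is at most $2q^{j^2+j-2d/5}<1/4$.

Outside this event the $w_a$ are linearly independent, because $0\in Z$. Moreover $[W^g,y]\leq W^g\cap[V,y]=0$. Thus $y$ fixes every $w_a$, and by~\eqref{key} it acts trivially on $V''$.

There are at most $1000$ blocks in $V'$. By Proposition~\ref{count} applied to $V'$, at most $q^{C\beta s}$ elements $y$ act trivially on $V''$ and have $\rk(y)=s$. Each of them fixes all the $w_a$ with probability $q^{-js}$. Given that it does, the $w_a$ are independent and uniform on affine subspaces of codimension at most $d/250+s_0\leq d/10$. Lemma~\ref{gram} therefore shows that, given $\mathcal G$, it fixes all the $w_a$ with probability at most $4q^{-js}$. Finally, $\sum_{s\geq1}4q^{C\beta s-js}<1/4$ for $A$ large.

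\smallskip
The four contributions add up to less than $1$. Hence $H\cap K^g=1$ for some $g\in G_0$.
\end{proof}

\section{Maximal subgroups}

\begin{proof}[Proof of Theorem~$\ref{main}$(c)]
The hypothesis implies that $G_0\not\leq H$. If the rank of $G_0$ is bounded, then $\theta(x)$ is bounded away from $0$ for $x\neq1$. In this case~\eqref{union} follows from Lemma~\ref{fpr}, for $c$ large in terms of the bound on the rank. So we may assume that $G_0$ is classical and that $d$ is large. Then $n\geq q^{d/2}$ by~\cite[Chapter~5]{KL}. Consequently, for any absolute constant $c_2$ fixed in advance, we may assume that
\begin{equation}\label{c2}
n\geq(q|H|)^{c_2}.
\end{equation}

Suppose that $\Gamma$ is reducible. By maximality, $H$ is the stabilizer of a subspace or, when $G_0$ is linear and $H\not\leq\PGammaL(V)$, of a pair of subspaces. There are at most $4q^{d^2/4}$ subspaces of each dimension, so $|H|\geq|G_0|^{1/3}$. This contradicts $n\geq|H|^c$. Hence $\Gamma$ is irreducible. Let $X$ be the group of linear isometries in $\Gamma$, so that $X=\Gamma\cap\GL(V)$ in the linear case.

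\smallskip
\noindent\textsc{Case 1: every characteristic subgroup of $X$ is homogeneous. }
A similarity $y$ with $\rk(y)<d/2$ is an isometry. So, by Lemma~\ref{homog}, at most $(q|H|)^{Cs/d}$ elements $x\in H$ satisfy $\nu(x)\leq s$; for $s\geq d/2$ this is trivial. List the elements of prime order in $H$ as $x_1,x_2,\ldots$ with $\nu(x_i)$ non-decreasing. Counting also the identity, we have $i+1\leq(q|H|)^{C\nu(x_i)/d}$. Now~\eqref{fprnu} and~\eqref{c2} give $\fpr(x_i)\leq C(i+1)^{-\varepsilon c_2}$, and~\eqref{union} holds for $c_2$ large.

\smallskip
\noindent\textsc{Case 2: some characteristic subgroup $Y$ of $X$ is not homogeneous. }
Let $V=V_1\oplus\cdots\oplus V_t$ be the decomposition into homogeneous components for $Y$. The group $\Gamma$ permutes these components transitively. If $V$ carries a form, then they are either non-degenerate and mutually orthogonal, or totally singular and arranged in mutually orthogonal dual pairs.

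Let $D$ be the stabilizer of the decomposition in $G_0$. Then $H$ normalizes $D$. This is true also for the dualities in $H$, because they come from anti-automorphisms of $\mathrm{End}(V)$ that preserve the algebra spanned by $Y$, and hence permute its primitive central idempotents. As $1<D<G_0$ and $H$ is maximal, we get $D\leq H$.

If $\dim V_1\geq3$, then the preimage of $D$ contains a direct product of at least $t/2$ classical groups, each of order at least $|V_1|^{1/2}$. So $|H|\geq|V|^{1/5}$, and the result follows from Theorem~\ref{main}(b).

If $\dim V_1\leq2$, then $t\geq d/2$. There are at most two isometry types of components, so $D$ involves $\Alt(\lfloor d/4\rfloor)$ and $|H|\geq d^{d/5}$. Thus $(d\gamma)^d=d^d|\Gamma|\leq q|H|^6$, and the result follows from~\eqref{c2} and Proposition~\ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{prim}$]
The subgroup $H$ has a regular orbit on $\Omega$ if and only if the maximal subgroup $G_\alpha$ has a regular orbit on the cosets of $H$. The $G_0$-orbits on these cosets have length $n=|G_0:G_0\cap H|\geq|G_\alpha|^c$. If $G_0$ is of Lie type, then Theorem~\ref{main}(c) applies. Since $|G_\alpha|\geq2$, we may now assume that $G_0=\Alt(m)$ with $m$ large. If $G_\alpha$ is intransitive on $\{1,\ldots,m\}$, then $|G_\alpha|\geq m!/2^{m+1}$ and the hypothesis fails. If it is transitive and imprimitive, then we have the exception in the statement. If it is primitive, then Theorem~\ref{main}(a) applies.
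\end{proof}

\end{document}
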